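\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title[Positive formulas for atypical modules]{Positive formulas for the weight multiplicities of atypical modules over $\spo(2n,M)$ and $\gl(n,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cancellation-free formula for the weight multiplicities of every finite dimensional irreducible $\spo(2n,M)$-module, with no restriction on its atypicality. The formula comes from a positive branching rule from $\spo(2n,M)$ to $\spo(2n-2,M)$, stated in terms of local moves on dotted cup diagrams. For $\gl(n,m)$, the same method describes the restriction of an arbitrary finite dimensional irreducible module to the even subalgebra by a crystal of shuffle tableaux. This gives a Littlewood--Richardson rule for that restriction. It also extends the $q$-analogs of Lecouvey and Lenart, together with a charge formula, to all these modules.
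\end{abstract}

\maketitle

\section{Introduction}

The weight multiplicities of a classical Lie algebra can be written as alternating sums over the Weyl group, and they can also be obtained by counting tableaux. The second description underlies the combinatorics of branching rules, of crystals, and of the charge of Lascoux and Sch\"utzenberger \cite{LS}. Lecouvey and Lenart \cite{LL} carried Lusztig's $q$-analog of weight multiplicities over to the typical modules of $\gl(n,m)$ and $\spo(2n,M)$, and to the covariant tensor modules of $\gl(n,m)$. For the latter they found a charge statistic. Their construction requires a character formula of Weyl type, and their statistic requires a tableau model. General atypical modules were therefore out of reach.

The characters of the atypical modules are now known, by the work of Serganova \cite{Ser} and Brundan \cite{Bru} for $\gl(n,m)$, and of Gruson--Serganova \cite{GS1} and Cheng--Lam--Wang \cite{CLW} for $\spo(2n,M)$. There are also finite formulas, see \cite{SZ,CK,GH}. All of these involve signs. Positive descriptions have been published for special families, notably the hook tableaux of Berele and Regev \cite{BR} and the tableaux of Benkart, Shader and Ram \cite{BSR} for certain orthosymplectic tensor modules. Recent branching results concern unitarizable modules \cite{GZ,Sch}. To our knowledge, no positive formula has been given for the weight multiplicities of a general irreducible $\spo(2n,M)$-module.

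In this paper we prove such a formula, for all $n$, all $M$ and all degrees of atypicality (Theorem \ref{main}). It counts objects that we call oscillating cup tableaux. We deduce it from a positive rule for the composition factors of the restriction to $\spo(2n-2,M)$, graded by the deleted coordinate of the weight (Theorem \ref{branching}). This is an orthosymplectic analog of Zhelobenko's symplectic branching rule \cite{Zh}.

Our starting point is the description of projective modules due to Brundan \cite{Bru} and to Gruson and Serganova \cite{GS2}. We write it with the cup diagrams of Brundan--Stroppel \cite{BS} and Ehrig--Stroppel \cite{ES}. The local moves that we use are the translation operators of these papers. We show that restriction is governed by a single ordered product of such moves. In the orthosymplectic case this product contains a negative term, which we remove by a telescoping argument.

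For $\gl(n,m)$ we go beyond weights. The characters of the $\gl(m)$-multiplicity spaces turn out to be Temperley--Lieb immanants in the sense of Rhoades and Skandera \cite{RS}. The crystals of Nguyen and Pylyavskyy \cite{NP} then give a positive rule for the restriction to $\gl(n)\oplus\gl(m)$ (Theorem \ref{LR}), and a charge formula valid for all atypical modules (Theorem \ref{charge}).

We do not obtain a positive rule for the restriction of $\spo(2n,M)$-modules to the full even subalgebra. It is natural to ask for a crystal structure on oscillating cup tableaux which would provide one.

\section{Background}

General references for this section are \cite{Kac} and \cite{CW}. Modules are considered up to parity.

\subsection{Highest weights}

Let $\g$ be $\gl(n,m)$, or $\spo(2n,M)$ with $M\ge1$ equal to $2m+1$ or $2m$. We speak of the \emph{linear}, \emph{odd} and \emph{even} cases. We call $n$ the \emph{rank}, and allow $n=0$. Set $h:=0$ in the linear case and $h:=M/2$ otherwise. The even subalgebra is $\g_0=\g^{(0)}\oplus\g^{(1)}$, namely $\gl(n)\oplus\gl(m)$ or $\mathfrak{sp}(2n)\oplus\mathfrak{so}(M)$.

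As in \cite{LL}, weights are written
\[\lambda=(\lambda^{(0)};\lambda^{(1)})=(\lambda_{\bar n},\dots,\lambda_{\bar1};\lambda_1,\dots,\lambda_m)\]
in the basis $\delta_{\bar n},\dots,\delta_{\bar1},\delta_1,\dots,\delta_m$, and $|\cdot|$ denotes the sum of the coordinates. Put $x_k:=e^{\delta_{\bar k}}$ and $y_r:=e^{\delta_r}$. A root is positive if its first nonzero coordinate is positive. This is the distinguished positive system, except for $M=2$.

Let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, and $K_{\lambda,\mu}:=\dim V(\lambda)_\mu$. Let $\Lambda$ be the set of $\lambda$ with integer coordinates for which $V(\lambda)$ is finite dimensional. It consists of the $\g_0$-dominant weights with integer coordinates which, in the orthosymplectic cases with $n\ge1$, also satisfy
\begin{equation}\label{hook}
\lambda_r=0\quad\text{for all } r>\lambda_{\bar1};
\end{equation}
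see \cite[Section 2.1]{CW}. We use the shifted coordinates
\[a_k:=\lambda_{\bar k}+k-h,\qquad
b_r:=\begin{cases}r-\lambda_r&\text{for }\gl(n,m),\\ \lambda_r+h-r&\text{for }\spo(2n,M).\end{cases}\]
The set of \emph{sites} is $\mathbb Z$ in the linear case, $\frac12+\mathbb Z_{\ge0}$ in the odd case, and $\mathbb Z_{\ge0}$ in the even case. In the last two cases, $o$ denotes the smallest site. In the even case only, the site $0$ is called the \emph{wall}. Condition \eqref{hook}, together with $\lambda_{\bar1}\ge0$, says that every site $\le -a_1$ is one of the $|b_r|$.

\subsection{Euler characters}

A \emph{state} $\omega$ is a pair $(A,B)$ of sets of sites with $|A|=n$ and $|B|=m$, such that $A$ does not contain the wall. In the even case with $0\notin B$, the state also includes a sign.

Let $\chi_B(y)$ be the irreducible $\g^{(1)}$-character whose shifted coordinates $b_r$ are the elements of $B$, with the sign, if there is one, attached to $b_m$. Set $\eta:=\frac12$ in the odd case and $\eta:=0$ otherwise. For $A=\{a_1<\dots<a_n\}$, let $\psi_A(x)$ be the irreducible character of $\gl(n)$, $\mathfrak{so}(2n+1)$ or $\mathfrak{sp}(2n)$, in the linear, odd or even case, whose highest weight has the parts $a_k-k+\eta$. The \emph{Euler character} of $\omega$ is
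\begin{equation}\label{euler}
\Eu(\omega):=\psi_A(x)\,\chi_B(y)\cdot
\begin{cases}\prod_{k,r}(1+y_r/x_k)&\text{for }\gl(n,m),\\
\prod_{k,r}(x_k+x_k^{-1}+y_r+y_r^{-1})&\text{for }\spo(2n,M).\end{cases}
\end{equation}
This is Kac's expression $D_1D_0^{-1}\sum_{w\in W}\varepsilon(w)e^{w(\lambda+\rho)}$ for the weight $\lambda$ with these shifted coordinates, where $D_0$ and $D_1$ are the even and odd Weyl denominators. The $\Eu(\omega)$ are linearly independent. In the linear case they are the characters of the Kac modules.

\begin{remark}
A finite dimensional $V(\lambda)$ with $\lambda\notin\Lambda$ is typical or, in the linear case, a one dimensional twist of a module with highest weight in $\Lambda$. A typical character is a product of the form \eqref{euler}, which has no cancellation. So it suffices to treat $\lambda\in\Lambda$.
\end{remark}

We picture a state by marking a site with $\times$, $\circ$, $\vee$ or $\wedge$ according as it lies in $A\setminus B$, in $B\setminus A$, in $A\cap B$, or in neither set. At the wall, $\wedge$ is replaced by the sign $(+)$ or $(-)$. The arrangement of the symbols $\times$ and $\circ$ is the \emph{core}, and the other sites are the \emph{vertices}. We work in the rational vector space with the states as an orthonormal basis, and write $\langle\cdot,\cdot\rangle$ for its inner product.

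\subsection{Cup diagrams and reciprocity}

\begin{definition}
A \emph{diagram} consists of the core of a state, together with noncrossing \emph{cups} joining disjoint pairs of vertices. The number of cups plus the number of $\times$'s is $n$. The remaining vertices are \emph{rays}, and no ray lies inside a cup. A ray at the wall carries a sign, and a cup starting at the wall is a \emph{wall cup}. In the orthosymplectic cases, any other cup may be \emph{dotted}, provided that it lies inside no cup and has no ray to its left.
\end{definition}

We identify a diagram $\tau$ with a linear combination of states. Keep its core, put $\wedge$ (or the sign) on each ray, and take the tensor product over the cups of
\[{\wedge}{\vee}+{\vee}{\wedge}\ \ \text{(undotted)},\qquad
{\wedge}{\vee}-{\vee}{\wedge}\ \ \text{(dotted)},\qquad
(+){\vee}+(-){\vee}\ \ \text{(wall cup)}.\]

\begin{lemma}\label{indep}
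The diagrams are linearly independent.
\end{lemma}

\begin{proof}
We may fix the core and restrict to a finite interval of vertices, numbered consecutively. Suppose first that the wall is not among them. At the $j$-th vertex substitute $\wedge=P+Q$ and $\vee=(-1)^j(P-Q)$. The ends of a cup have opposite parities, so an undotted cup becomes $\pm2(QP-PQ)$ and a dotted one becomes $\pm2(PP-QQ)$.

Order the words in $P,Q$ by their number of $Q$'s, and then lexicographically with $Q<P$. The first word occurring in $\tau$ has its $Q$'s exactly at the left ends of the undotted cups. These determine the undotted cups. They also determine the dotted ones, which are known in number and join the first remaining vertices in consecutive pairs. Distinct diagrams thus have distinct first words.

Now suppose that the wall is a vertex, and take a linear relation. Substituting $(\pm)\mapsto\pm1$ shows that two diagrams which differ only in their sign have equal coefficients. Next substitute $(\pm)\mapsto\wedge$. A wall cup becomes the sum of a dotted and an undotted cup, and the first case shows that all the coefficients vanish.
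\end{proof}

We write $[\tau:v]$ for the coefficient of $\tau$ in a combination $v$ of diagrams.

To $\lambda\in\Lambda$ we attach a diagram $\tau(\lambda)$. In the linear case, put $A^*:=\{a_k\}$, $B^*:=\{b_r\}$ and $t:=0$. Otherwise put
\[Z:=\{-a_k\mid a_k\le0\},\quad t:=|Z|,\quad A^*:=\{a_k\mid a_k>0\},\quad B^*:=\{|b_r|\}\setminus Z.\]
Mark the sites according to $(A^*,B^*)$. Join each $\vee$ to a $\wedge$ by an undotted cup, reading them as opening and closing brackets. Then join the first $2t$ unmatched vertices in consecutive pairs, and dot these cups except for a wall cup. A ray at the wall receives the sign of $b_m$.

The map $\lambda\mapsto\tau(\lambda)$ is a bijection from $\Lambda$ to the set of diagrams. Indeed, a diagram determines $t$, $A^*$, $B^*$ and the sign, and \eqref{hook} says exactly that $Z$ consists of the $t$ smallest sites outside $B^*$.

\begin{example}\label{small}
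For $\spo(2,3)$, the weights $(0;0)$, $(1;0)$ and $(2;1)$ have empty core. Their diagrams have, respectively, a dotted cup $(\frac12,\frac32)$, an undotted cup $(\frac12,\frac32)$, and an undotted cup $(\frac32,\frac52)$.
\end{example}

\begin{theorem}[Brundan \cite{Bru}, Gruson--Serganova \cite{GS2}]\label{recip}
There is a bijection $\tau\mapsto L_\tau$ from the diagrams to the modules $V(\lambda)$, $\lambda\in\Lambda$, with the following property. Let $P_\tau$ be the projective cover of $L_\tau$ among the finite dimensional weight modules with integer weights. Then
\[\Eu(\omega)=\sum_\tau\langle\omega,\tau\rangle\chr L_\tau,\qquad
\chr P_\tau=\sum_\omega\langle\omega,\tau\rangle\,\Eu(\omega).\]
In the linear case, $L_{\tau(\lambda)}=V(\lambda)$.
\end{theorem}

In the orthosymplectic cases the second formula is \cite[Theorems 2--4]{GS2}, and the first follows from it by \cite[Theorem 1]{GS2}. There our $\vee$'s are crosses, our cups are caps, and the signs are recorded by colouring the crosses moved out of the tail. The dots are taken from \cite{ES}. Since \cite{GS2} uses another Borel subalgebra, we do not assume the equality $L_{\tau(\lambda)}=V(\lambda)$ for $\spo(2n,M)$. It is proved in Section \ref{secmain}.

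\section{Transfer operators and restriction}

\subsection{Local moves}

For a site $s$, define an operator $e_s=e_s^A+e_s^B$ on states. The term $e_s^A$ moves an element of $A$ from $s+1$ to $s$, and $e_s^B$ moves an element of $B$ from $s$ to $s+1$. A term is zero if there is no such element or if the result is not a state. When an element of $B$ leaves the wall, we sum over the two signs; the other moves keep the sign. Let $f_s$ be the transpose of $e_s$. Put $e_s^{(k)}:=e_s^k/k!$ and $f_s^{(k)}:=f_s^k/k!$; these vanish for $k>2$.

In the odd case, let $d$ multiply a state by $1$, $-1$ or $0$ according as the site $\frac12$ carries $\wedge$, $\vee$ or a core symbol. In the other cases put $d:=0$.

In the next lemma, $\bullet$ denotes a vertex, and we display the sites $s,s+1$. Each operator is zero on the diagrams that are not listed.

\begin{lemma}\label{moves}
These operators send each diagram to a nonnegative integer combination of diagrams, as follows.
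\begin{enumerate}
\item If $s$ is not the wall, then $e_s$ acts by three rules.
\begin{enumerate}
\item ${\circ}{\bullet}\to{\bullet}{\circ}$ and ${\bullet}{\times}\to{\times}{\bullet}$. The vertex slides with its cup or ray.
\item ${\circ}{\times}\to{\bullet}{\bullet}$. The new vertices are joined by an undotted cup.
\item ${\bullet}{\bullet}\to{\times}{\circ}$. The two strands are glued. Gluing two rays, or closing a dotted cup, gives $0$. Closing an undotted cup erases it and gives a factor $2$. Otherwise the strands merge into one cup or ray. A new cup is dotted if exactly one of its two parts was dotted and it is not a wall cup. A new ray at the wall is summed over both signs.
\end{enumerate}
The operator $e_s^{(2)}$ acts by ${\circ}{\times}\to{\times}{\circ}$. For $f_s$ and $f_s^{(2)}$, exchange $\circ$ and $\times$.
\item In the odd case, $d$ fixes a diagram with a ray at $\frac12$, and adds or removes the dot of a cup starting at $\frac12$.
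\item At the wall, $e_0$ turns ${\circ}{\times}$ into a wall cup. It also slides ${\circ}{\bullet}\to{\bullet}{\circ}$, erasing the dot of a cup and summing over both signs for a ray. The operator $f_0$ slides ${\bullet}{\circ}\to{\circ}{\bullet}$ and glues ${\bullet}{\bullet}\to{\circ}{\times}$ as in {\rm(1)}, forgetting the sign. A cup arising in this way from the wall cup is replaced by the sum of its dotted and undotted versions. Finally, $e_0^{(2)}=f_0^{(2)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the wall, the nonzero values of $e_s$ on states are
\[{\circ}v\mapsto v{\circ},\qquad v{\times}\mapsto{\times}v,\qquad
{\circ}{\times}\mapsto{\wedge}{\vee}+{\vee}{\wedge},\qquad
{\wedge}{\vee},\,{\vee}{\wedge}\mapsto{\times}{\circ},\]
where $v\in\{\vee,\wedge\}$. This gives (a), (b) and the rule for $e_s^{(2)}$.

For (c), write a cup as ${\wedge}{\vee}+\epsilon\,{\vee}{\wedge}$. Closing it gives $1+\epsilon$. Gluing two cups gives ${\wedge}{\vee}+\epsilon\epsilon'\,{\vee}{\wedge}$, both when they are side by side and when they are nested, the inner one being then undotted. Gluing a cup to a ray or to a wall cup selects one of its two terms, and leaves $\wedge$ or $\vee$, respectively, at its other end. A dotted cup lies to the left of all rays and to the right of a wall cup, so its selected term is ${\wedge}{\vee}$, with coefficient $1$. Gluing a wall cup to a ray leaves $(+)+(-)$. None of these operations puts a cup around a dotted cup or a ray to its left. This proves (1), the case of $f_s$ being symmetric.

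Part (2) is immediate. At the wall, $e_0$ sends ${\circ}{\wedge}$ to $(+){\circ}+(-){\circ}$ and ${\circ}{\times}$ to $(+){\vee}+(-){\vee}$, while $f_0$ sends $(\pm){\circ}$ to ${\circ}{\wedge}$ and $(\pm){\vee}$ to ${\circ}{\times}$. Part (3) follows, because $2\,{\wedge}{\vee}$ is the sum of the two kinds of cup.
\end{proof}

\subsection{Restriction of Euler characters}

Let $n\ge1$, and write $x:=x_n$ and $z:=x^{-1}$. Primed symbols refer to the subalgebra $\g'$ of rank $n-1$ obtained by deleting $\delta_{\bar n}$.

Fix a site $N$ other than the wall. For a state $\omega'=(A',B')$ whose elements are all smaller than $N$, put $\iota_N\omega':=(A'\cup\{N\},B')$. On diagrams, $\iota_N$ replaces the ray at $N$ by $\times$. Set
\[\mathbf e(z):=\cdots\exp(ze_{N-2})\exp(ze_{N-1}),\qquad
\mathbf f(z):=\exp(zf_{N-1})\exp(zf_{N-2})\cdots,\]
where the products run over all sites $s<N$. In the orthosymplectic cases, let $\pi_s$ be the projection onto the states in which every site $\le s$ carries $\circ$.

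\begin{definition}
The \emph{transfer operator} is
\[\mathsf T_N:=\begin{cases}
x^{N-n}\,\mathbf e(z)\,\iota_N&\text{for }\gl(n,m),\\
x^{N-n+h}\,\mathbf f(z)\,(1+zd-z^2\pi_o)\,\mathbf e(z)\,\iota_N&\text{for }\spo(2n,M).
\end{cases}\]
\end{definition}

Expand $\Eu(\omega)=\sum_{\omega'}R_{\omega,\omega'}(x)\,\Eu(\omega')$.

\begin{lemma}\label{eulerres}
Suppose that all elements of $A'\cup B'$ are smaller than $N$. If all elements of $A$ are at most $N$, then $R_{\omega,\omega'}=\langle\omega,\mathsf T_N\omega'\rangle$. If some element of $B$ exceeds $N$, then both sides vanish.
\end{lemma}

\begin{proof}
We have $\exp(ze_s)=(1+ze_s^A)(1+ze_s^B)$, and similarly for $f_s$. The middle factor $1+zd-z^2\pi_o$ also splits. In the odd case it multiplies by $1+z$ if $o\notin A$, and independently by $1-z$ if $o\in B$. In the even case it multiplies by $1-z^2$ if $o\in B$. So $\mathsf T_N$ is the tensor product of an operator on $A$ and an operator on $B$. We compare these with the factors of \eqref{euler}.

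\emph{The operator on $A$.} Put $a'_n:=N$. The rightmost element moves first, so $\mathbf e(z)$ produces, once each, the sets $C=\{c_1<\dots<c_n\}$ which avoid the wall and satisfy $a'_{k-1}<c_k\le a'_k$. Then $\mathbf f(z)$ produces, once each, the sets $A$ with $c_k\le a_k<c_{k+1}$ and $a_n\le N$. Let $\alpha,\kappa,\alpha'$ have the parts $a_k-k+\eta$, $c_k-k+\eta$ and $a'_k-k+\eta$, where $k<n$ for $\alpha'$.

In the linear case $A=C$. We obtain the power $x^{|\alpha|-|\alpha'|}$ for interlacing $\alpha,\alpha'$, which is the branching rule for $\gl(n)$.

In the other cases, set aside a factor $x^m$. We obtain the sum of $x^{2|\kappa|-|\alpha|-|\alpha'|}$ over all $\kappa$ with
\[0\le\kappa_1\le\alpha_1\le\kappa_2\le\dots\le\kappa_n\le\alpha_n,\qquad
\kappa_1\le\alpha'_1\le\kappa_2\le\dots\le\alpha'_{n-1}\le\kappa_n.\]
In the odd case there is an extra factor $1+x^{-1}$ when $\kappa_1>0$. This sum is the coefficient of $\psi_{A'}$ in $\psi_A$, by the classical branching rules for $\mathfrak{sp}(2n)$ and $\mathfrak{so}(2n+1)$ \cite{Zh,BZ,Pro}. The extra factor accounts for the half-integer entry allowed in odd orthogonal patterns.

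\emph{The operator on $B$.} In the linear case, its entry at $(B,B')$ is the coefficient of $\chi_{B'}$ in $\chi_B\prod_r(1+zy_r)$, by the Pieri rule.

Otherwise, the factors of \eqref{euler} involving both $x$ and $y$ have product $x^m\prod_r\bigl(1+z^2+z(y_r+y_r^{-1})\bigr)$. This function is self-dual, so multiplication by it has a symmetric matrix in the basis of irreducible characters. By Weyl's formula, this multiplication is $x^m$ times the $m$-th exterior power of $1+z^2+zY$, where $Y$ is multiplication by $y+y^{-1}$ on the following spaces.
\begin{itemize}
\item In the odd case, take the span of the $v_b:=y^b-y^{-b}$, for all sites $b$.
\item In the even case, take two spaces. The first is spanned by $u_0:=1$ and the $u_b:=y^b+y^{-b}$, $b\ge1$. Its basic wedges correspond to $\chi_B$ if $0\in B$, and otherwise to the sum of the two signed characters. The second is spanned by the $v_b$, $b\ge1$. Its basic wedges correspond to the differences of the signed characters.
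\end{itemize}
On each space write $Y=U+U^-$, where $U$ raises the index by one with coefficient $1$, and $U^-$ lowers it, except that $Y=U+U^--p$ in the odd case. Here $p$ is the projection onto the basis vector of index $o$, and $p=0$ on the second even space. The operator $U^-$ kills the first basis vector, and $U^-u_1=2u_0$. We have $pU=U^-p=0$. Also $U^-U=1$ in the odd case and $U^-U=1+p$ in the even case. Therefore
\[1+z^2+zY=\begin{cases}(1+zU^-)(1-zp)(1+zU)&\text{in the odd case},\\
(1+zU^-)(1-z^2p)(1+zU)&\text{in the even case}.\end{cases}\]
The exterior powers of these three factors are the $B$-parts of $\mathbf f(z)$, of the middle factor, and of $\mathbf e(z)$.

In all cases an element of $B'$ moves at most one step to the right. So the truncation at $N$ has no effect on $B$, and the vanishing statement follows as well.
\end{proof}

\subsection{Restriction of irreducible modules}

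Define Laurent polynomials $c_{\tau,\tau'}(x)$ by
\[\chr L_\tau=\sum_{\tau'}c_{\tau,\tau'}(x)\chr L_{\tau'}.\]
Their coefficients are composition multiplicities. Call a site $N$ \emph{admissible} for $(\tau,\tau')$ if it is not the wall, all sites $\ge N$ are rays of $\tau'$, and $\tau$ has no core symbol at a site $>N$.

\begin{proposition}\label{res}
If $N$ is admissible, then $c_{\tau,\tau'}(x)=[\tau:\mathsf T_N\tau']$.
\end{proposition}

\begin{proof}
Let $\mathfrak c$ be the core of $\tau$, and let $\omega$ be a state with this core. If all elements of $B$ are at most $N$, then so are those of $A$. Hence Lemma \ref{eulerres} applies to $\omega$ and to each state $\omega'$ occurring in $\tau'$. Using Theorem \ref{recip} for $\g$ and for $\g'$, we compute the coefficient of $\chr L_{\tau'}$ in $\Eu(\omega)$ in two ways:
\[\sum_\sigma\langle\omega,\sigma\rangle\,c_{\sigma,\tau'}
=\sum_{\omega'}R_{\omega,\omega'}\langle\omega',\tau'\rangle
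=\langle\omega,\mathsf T_N\tau'\rangle.\]
Thus $\sum_\sigma c_{\sigma,\tau'}\,\sigma$, summed over the diagrams with core $\mathfrak c$, is the part of $\mathsf T_N\tau'$ with core $\mathfrak c$. That part is a finite combination of diagrams. Indeed, the products defining $\mathsf T_N$ are finite in the orthosymplectic cases, and in the linear case the two cores determine the exponent of each $e_s$. By Lemma \ref{indep}, it remains to show that only finitely many $\sigma$ with core $\mathfrak c$ have $c_{\sigma,\tau'}\ne0$.

Fix the highest weight $\beta$ of a $\g^{(1)}$-constituent of $L_{\tau'}$. If $c_{\sigma,\tau'}\neq0$, then $L_\sigma$ contains an irreducible $\g_0$-module $V_0(\gamma)$ with $\gamma^{(1)}=\beta$. So $P_\sigma$ is a summand of the projective module $I_\gamma:=U(\g)\otimes_{U(\g_0)}V_0(\gamma)$. Let $\rho_+$ be the half sum of the positive even roots. Then
\[\chr I_\gamma=\frac{D_1}{D_0}\sum_{w\in W}\varepsilon(w)\,w\bigl(D_1e^{\gamma+\rho_+}\bigr).\]
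This is a combination of Euler characters whose sets $B$ lie in a finite family depending only on $\beta$. The core and $B$ determine $A$, so the states with core $\mathfrak c$ among them lie in a fixed finite set $\Omega$.

Write $I_\gamma=\bigoplus_\nu P_\nu^{\oplus p_\nu}$. By Theorem \ref{recip}, the part of $\sum_\nu p_\nu\,\nu$ with core $\mathfrak c$ lies in the intersection of the span of $\Omega$ with the span of the diagrams. This intersection is finite dimensional and independent of $\gamma$. By Lemma \ref{indep}, only finitely many diagrams occur in its elements, and $\sigma$ is one of them.
\end{proof}

\begin{remark}
The finiteness argument is needed because diagrams satisfy infinite linear relations. For the same reason, the first formula of Theorem \ref{recip} cannot simply be inverted.
\end{remark}

\section{Weight multiplicities for $\spo(2n,M)$}

Throughout this section, $\g=\spo(2n,M)$.

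\subsection{Oscillating strips}

We first remove the negative term $-z^2\pi_o$ from the transfer operator. Put
\[g_s:=f_se_s-(\pi_s-\pi_{s+1}).\]
Thus $g_s\tau=f_se_s\tau$, unless $s+1$ is the first site of $\tau$ which does not carry $\circ$. In that situation, Lemma \ref{moves} gives the following values of $g_s\tau$.
\[\begin{tabular}{|l|c|c|}\hline
site $s+1$ of $\tau$ & $s$ is not the wall & $s$ is the wall\\\hline
$\times$ & $\tau$ & $\tau$\\
ray & $0$ & $\tau$\\
left end of a cup & $0$ & $\tau$ with the dot of that cup toggled\\\hline
\end{tabular}\]
In particular, $g_s$ also has nonnegative coefficients on diagrams.

\begin{definition}
An \emph{oscillating strip} of size $N$ is a choice of $k_s,l_s\in\{0,1,2\}$ for $o\le s<N$, and of $j\in\{0,1\}$, with $j=0$ in the even case. It acts by the word
\[w=f_{N-1}^{(l_{N-1})}\cdots f_o^{(l_o)}\,d^{\,j}\,e_o^{(k_o)}\cdots e_{N-1}^{(k_{N-1})},\]
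with one modification. If $j=0$, and the smallest $s$ with $(k_s,l_s)\ne(0,0)$ has $k_s=l_s=1$, then the central factor $f_se_s$ is replaced by $g_s$. We set
\[|w|:=j+\sum_s(k_s+l_s),\qquad \deg w:=N-n+h-|w|.\]
\end{definition}

By Lemma \ref{moves} and the table, $w\,\iota_N\tau'$ is a multiset of diagrams, obtained from $\tau'$ by local moves and without any subtraction.

\begin{proposition}\label{strips}
We have $\mathsf T_N=\sum_wx^{\deg w}\,w\,\iota_N$, where $w$ runs over the oscillating strips of size $N$.
\end{proposition}

\begin{proof}
The term $zd$ of $\mathsf T_N$ gives the strips with $j=1$. Let $W_s$ be the sum of $z^{|w|}w$ over the strips of size $s$ with $j=0$, so that $W_o=1$. We claim that
\[\exp(zf_{s-1})\cdots\exp(zf_o)\,(1-z^2\pi_o)\,\exp(ze_o)\cdots\exp(ze_{s-1})=W_s-z^2\pi_s.\]
This holds for $s=o$. The site $s$ never carries $\circ$ after $e_s$ is applied. So $\pi_se_s=0$, and $f_s\pi_s=0$ by transposition. Hence $\exp(zf_s)\pi_s\exp(ze_s)=\pi_s$.

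The only word in $\exp(zf_s)W_s\exp(ze_s)$ which still has to be modified is $f_se_s$. Therefore
\[\exp(zf_s)W_s\exp(ze_s)=W_{s+1}+z^2(\pi_s-\pi_{s+1}).\]
This proves the claim for $s+1$. Take $s=N$, and note that $\pi_N\iota_N=0$.
\end{proof}

\subsection{The branching rule and the character formula}\label{secmain}

\begin{theorem}\label{branching}
Let $n\ge1$, $\lambda\in\Lambda$, $\lambda'\in\Lambda'$ and $p\in\mathbb Z$. Let $N$ be admissible for $(\tau(\lambda),\tau(\lambda'))$. The multiplicity of $V(\lambda')$ as a composition factor of the $\spo(2n-2,M)$-module $\bigoplus_{\mu_{\bar n}=p}V(\lambda)_\mu$ is
\[\sum_w\,[\tau(\lambda):w\,\iota_N\tau(\lambda')],\]
where $w$ runs over the oscillating strips of size $N$ and degree $p$.
\end{theorem}

The proof requires the identification of $L_{\tau(\lambda)}$, for which we use the positivity just obtained.

\begin{lemma}\label{top}
For every $\lambda\in\Lambda$, the weight $\lambda$ occurs in $L_{\tau(\lambda)}$.
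\end{lemma}

\begin{proof}[Proof of Lemma {\rm\ref{top}}]
This is clear for $n=0$. For $n\ge1$, let $\lambda'$ be $\lambda$ without its first coordinate, and take $N$ large. By induction and by Propositions \ref{res} and \ref{strips}, it suffices to find a strip $w$ with $w\,\iota_N\tau(\lambda')=\tau(\lambda)$ and $\deg w=\lambda_{\bar n}$. The latter condition means $|w|=N-a_n$.

For a positive site $a\ge a_n$, let $\tau_a$ be the diagram of the weight obtained from $\lambda$ by changing $a_n$ into $a$. Then $\tau_N=\iota_N\tau(\lambda')$. We claim that $e_a\tau_{a+1}=\tau_a$. If both or neither of $a,a+1$ lie in $B^*$, this is a slide. If only $a$ lies in $B^*$, it is the creation of a cup. If only $a+1$ lies in $B^*$, then $a+1$ is joined in $\tau_{a+1}$ to the next vertex on its right. Gluing moves the strand at $a$ to that vertex, which gives $\tau_a$. So for $a_n>0$ we can take $w=e_{a_n}\cdots e_{N-1}$.

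Now let $c:=-a_n\ge0$. In $\tau(\lambda')$ every site $\le c$ carries $\circ$. Let $v_1<v_2<\cdots$ be its vertices. The cups of $\tau(\lambda)$ are
\[(c,v_1),\ (v_2,v_3),\ \dots,\ (v_{2n-2},v_{2n-1}),\]
all dotted except for a wall cup. For $0<a\le c$, the diagram $\tau_a$ has the same cups, except that the first one is the undotted cup $(a,v_1)$. It remains to put a dot on that cup and to slide its left end to $c$. This is done by
\[w=\begin{cases}
f_{c-1}\cdots f_{1/2}\;d\;e_{1/2}\cdots e_{N-1}&\text{in the odd case},\\
f_{c-1}\cdots f_1\;g_0\;e_1\cdots e_{N-1}&\text{in the even case, if }c\ge1.
\end{cases}\]
In the even case with $c=0$, Lemma \ref{moves}(3) gives $e_0\tau_1=\tau(\lambda)$, and we take $w=e_0\cdots e_{N-1}$. In each case $|w|=N+c$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{branching}}]
Define a permutation $\phi$ of $\Lambda$ by $V(\lambda)=L_{\tau(\phi(\lambda))}$. By Lemma \ref{top}, $\lambda-\phi(\lambda)$ is a sum of positive roots. Consider the linear form with $\ell(\delta_{\bar k})=h+k$ and $\ell(\delta_r)=h-r$. It is positive on the positive roots, and its values on $\Lambda$ lie in $\frac12\mathbb Z_{\ge0}$.

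Suppose that $\phi(\lambda)\ne\lambda$, with $\ell(\lambda)$ minimal. Then $\ell(\phi(\lambda))<\ell(\lambda)$, so $\phi$ fixes $\phi(\lambda)$. This contradicts the injectivity of $\phi$. Hence $L_{\tau(\lambda)}=V(\lambda)$ in every rank, and the theorem follows from Propositions \ref{res} and \ref{strips}.
\end{proof}

\begin{definition}
An \emph{oscillating cup tableau} of shape $\lambda\in\Lambda$ consists of:
\begin{enumerate}
\item diagrams $\sigma_0,\dots,\sigma_n$, where $\sigma_k$ has rank $k$ and $\sigma_n=\tau(\lambda)$;
\item for $1\le k\le n$, an oscillating strip $w_k$ of size $N_k$ and a copy of $\sigma_k$ in the multiset $w_k\,\iota_{N_k}\sigma_{k-1}$, where $N_k$ is the smallest site admissible for $(\sigma_k,\sigma_{k-1})$;
\item a vertex $S$ of the $\mathfrak{so}(M)$-crystal of highest weight $\beta$, where $\sigma_0=\tau(\beta)$; for instance, a Kashiwara--Nakashima tableau \cite{KN}.
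\end{enumerate}
Its \emph{weight} is $(\deg w_n,\dots,\deg w_1;\operatorname{wt}S)$, where $\deg w_k$ is computed in rank $k$.
\end{definition}

\begin{theorem}\label{main}
For all $\lambda\in\Lambda$ and all weights $\mu$, the multiplicity $K_{\lambda,\mu}$ is the number of oscillating cup tableaux of shape $\lambda$ and weight $\mu$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{branching} along the chain
$\spo(2n,M)\supset\spo(2n-2,M)\supset\dots\supset\mathfrak{so}(M)$,
and expand the irreducible $\mathfrak{so}(M)$-characters over their crystals.
\end{proof}

\begin{example}
Take $\spo(2,3)$. Write $e,e',e''$ for $e_{1/2},e_{3/2},e_{5/2}$, and similarly for $f$ and $g$. Consider the atypical weight $\lambda=(2;1)$ of Example \ref{small}. Only $\beta=1,2$ contribute, and we may use $N=\frac72$ for both, so that $\deg w=4-|w|$. The strips below each produce $\tau(\lambda)$ once.
\[\begin{array}{|c|c|c|c|c|c|}\hline
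\deg w&2&1&0&-1&-2\\\hline
\beta=1&e'e''&de'e''&f'e'^{(2)}e''&f'de'^{(2)}e''&f'ge'^{(2)}e''\\
\beta=2&&g'e''&f'de'e''&f'ge'e''&\\\hline
\end{array}\]
Writing $\chi_\beta$ for the $\mathfrak{so}(3)$-character of highest weight $\beta$, we get
\[\chr V(2;1)=(x^2+x+1+x^{-1}+x^{-2})\,\chi_1+(x+1+x^{-1})\,\chi_2,\]
of dimension $30$.

The role of $g$ is already visible for the adjoint module $\lambda=(2;0)$, with $\beta=0$ and $N=\frac32$. The strips $1$, $g$ and $f^{(2)}e^{(2)}$ give the character $x^2+1+x^{-2}$ of $\mathfrak{sp}(2)$. The unmodified word $fe$ would count the zero weight twice.
\end{example}

\section{The even subalgebra and $q$-analogs for $\gl(n,m)$}

We now take $\g=\gl(n,m)$ with $n,m\ge1$. Let $m_{\lambda,\gamma}$ be the multiplicity in $V(\lambda)$ of the irreducible $\g_0$-module of highest weight $\gamma$.

\subsection{Shuffle tableaux}

Let $J$ be a finite interval of integers. Consider paths in $J\times\{1,\dots,n\}$ with unit steps west and south. Fix equally many sources above the top row and sinks below the bottom row, with at most two of each in any column. Number both from right to left. A source or a sink is \emph{simple} if no other one of its kind lies in its column.

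A \emph{wiring} is the multiset of edges of a family of paths from the sources to the sinks, no three of which meet. Erase its doubled edges. At each point visited twice, connect the remaining incoming edges to each other, and do the same with the outgoing ones. This leaves some loops and a matching of the simple sources and sinks. The matching is the \emph{type} of the wiring \cite{RS}.

A \emph{shuffle tableau} $T$ is a family of paths, the $i$-th one going from the $i$-th source to the $i$-th sink, in which paths whose indices have the same parity are disjoint. It encodes a pair of skew semistandard tableaux. Its type is that of its wiring. Its weight is $(w_1(T),\dots,w_n(T))$, where $w_k(T)$ counts the west steps at height $k$.

\begin{theorem}[{Nguyen--Pylyavskyy \cite[Sections 2--5]{NP}}]\label{NPthm}
A wiring with $c$ loops underlies exactly $2^c$ shuffle tableaux. The shuffle tableaux with given sources and sinks carry explicit bracketing operators which make them a disjoint union of highest weight $\gl(n)$-crystals. These operators preserve the type.
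\end{theorem}

Fix $\lambda\in\Lambda$, and put $N:=\max(a_n,b_m)$. Let $\beta$ be a dominant $\gl(m)$-weight with integer coordinates. If its rank $0$ diagram $\tau(\beta)$ has a $\circ$ beyond $N$, put $\mathrm{Sh}(\lambda,\beta):=\emptyset$.

Otherwise, let $\sigma$ be obtained from $\tau(\beta)$ by placing $\times$ at $N+1,\dots,N+n$. Take an interval $J$ ending at $N+n$, outside which $\sigma$ and $\tau(\lambda)$ have only rays. Put $2$, $1$ or $0$ sources in column $s$ according as $\sigma$ has $\times$, a vertex or $\circ$ at $s$. Place the sinks in the same way, using $\tau(\lambda)$.

\begin{definition}
The set $\mathrm{Sh}(\lambda,\beta)$ consists of the shuffle tableaux whose type matches no two simple sources, and matches two simple sinks exactly when they are the ends of a cup of $\tau(\lambda)$.
\end{definition}

By Theorem \ref{NPthm}, this set is a $\gl(n)$-crystal. Write $\chi_\beta(y)$ for the irreducible $\gl(m)$-character of highest weight $\beta$.

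\begin{theorem}\label{LR}
For every $\lambda\in\Lambda$, we have
\[\chr V(\lambda)=\sum_\beta\chi_\beta(y)\sum_{T\in\mathrm{Sh}(\lambda,\beta)}\ \prod_{k=1}^nx_k^{N-w_k(T)}.\]
Consequently, $m_{\lambda,\gamma}$ is the number of highest weight vertices of $\mathrm{Sh}(\lambda,\gamma^{(1)})$ of weight $(N-\gamma_{\bar1},\dots,N-\gamma_{\bar n})$.
\end{theorem}

\begin{proof}
Call a diagram \emph{bounded} if its core symbols and the left ends of its cups lie at sites $\le N$. The diagram $\tau(\lambda)$ is bounded. If $\tau$ is bounded, then $L_\tau$ is a quotient of a Kac module whose state has all its elements $\le N$. By the interlacing and Pieri rules in the proof of Lemma \ref{eulerres}, the restriction of this Kac module involves only states with the same property. So every $\tau'$ with $c_{\tau,\tau'}\ne0$ is bounded, by Theorem \ref{recip}. In particular, we may assume that $\tau(\beta)$ is bounded.

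A bounded diagram of rank $k$ has only rays beyond $N+k$. So does every diagram occurring in $\mathsf T_{N+k}\cdots\mathsf T_{N+1}\tau(\beta)$. We may therefore apply Proposition \ref{res} in rank $k$ with the site $N+k$. The coefficient of $\chi_\beta$ in $\chr V(\lambda)$ is then
\[[\tau(\lambda):\mathsf T_{N+n}\cdots\mathsf T_{N+1}\tau(\beta)]
=(x_1\cdots x_n)^N\,[\tau(\lambda):\mathbf e(x_n^{-1})\cdots\mathbf e(x_1^{-1})\,\sigma],\]
where each $\mathbf e$ on the right runs over $s<N+n$. Indeed, the later insertions commute with the earlier moves. Moreover, at the $k$-th step the extra operators $e_s$, $s\ge N+k$, act on ${\times}{\times}$ and give zero. A comparison of the cores shows that no $e_s$ with $s<\min J$ contributes.

Expand the product. Record a factor $e_s^{(i)}$ at the $k$-th step by $i$ west steps from $s+1$ to $s$ in the $k$-th row from the top. The symbols $\times$, $\bullet$ and $\circ$ then record $2$, $1$ and $0$ paths at a point. So every word which acts nontrivially and ends at the core of $\tau(\lambda)$ gives a wiring, and each wiring determines its word.

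The rules of Lemma \ref{moves}(1) are exactly the reconnections which define the type. Hence the word of a wiring with $c$ loops kills $\sigma$ if two simple sources are matched. Otherwise it gives $2^c$ times the diagram whose cups are the matched pairs of simple sinks. Since the character is symmetric in the $x_k$, we may number the rows from the bottom instead. The first formula now follows from Theorem \ref{NPthm}.

A connected component with highest weight $\nu$ contributes
\[(x_1\cdots x_n)^Ns_\nu(x_1^{-1},\dots,x_n^{-1}).\]
This is the irreducible character with highest weight $\gamma_{\bar k}=N-\nu_k$, which gives the second statement.
\end{proof}

\subsection{The charge statistic}

\begin{definition}
For $\lambda\in\Lambda$ and a dominant weight $\mu$, set
\[K_{\lambda,\mu}(q):=q^{|\lambda^{(0)}|-|\mu^{(0)}|}\sum_\gamma m_{\lambda,\gamma}\,K_{\gamma^{(0)},\mu^{(0)}}(q)\,K_{\gamma^{(1)},\mu^{(1)}}(q),\]
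where the last two factors are Lusztig's $q$-analogs for $\gl(n)$ and $\gl(m)$.
\end{definition}

We have $K_{\lambda,\mu}(1)=K_{\lambda,\mu}$. For typical and covariant modules, these are the polynomials of Lecouvey and Lenart, by \cite[Sections 4.1 and 4.2]{LL}.

A vertex of a highest weight crystal of a general linear algebra corresponds to a unique semistandard tableau, after adding a constant to all the coordinates if necessary. Write $\mathrm{ch}$ for the Lascoux--Sch\"utzenberger charge of this tableau. Let $B(\beta)$ be the $\gl(m)$-crystal of highest weight $\beta$.

\begin{theorem}\label{charge}
For every $\lambda\in\Lambda$ and every dominant $\mu$, we have
\[K_{\lambda,\mu}(q)=q^{|\lambda^{(0)}|-|\mu^{(0)}|}\sum_{(T,S)}q^{\mathrm{ch}(T)+\mathrm{ch}(S)}.\]
The sum runs over the pairs in $\bigsqcup_\beta\mathrm{Sh}(\lambda,\beta)\times B(\beta)$ with $w_k(T)=N-\mu_{\bar k}$ for all $k$ and $\operatorname{wt}S=\mu^{(1)}$.
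\end{theorem}

\begin{proof}
Lusztig's $q$-analog for $\gl(n)$ is unchanged when both weights are dualized and translated by $(N,\dots,N)$. So by \cite{LS}, the polynomial $K_{\gamma^{(0)},\mu^{(0)}}(q)$ is the charge generating function of the vertices of weight $(N-\mu_{\bar k})_k$ in the crystal of highest weight $(N-\gamma_{\bar k})_k$. By Theorem \ref{LR}, the crystal $\mathrm{Sh}(\lambda,\gamma^{(1)})$ has exactly $m_{\lambda,\gamma}$ such components. Apply \cite{LS} also to $B(\gamma^{(1)})$, and sum over $\gamma$.
\end{proof}

\end{document}
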